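# The nonlinear Schrödinger equation on a graph as the limit of thin branched waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time-dependent cubic Schrödinger equation on a network of tubes of width $\varepsilon$, in dimension two or three, converges to the cubic equation on the underlying metric graph. The walls may be Dirichlet or Neumann, the nonlinearity may have either sign, and the junctions are arbitrary Lipschitz domains subject to no spectral hypothesis. For data in the energy space the error is $O(\varepsilon^{1/2})$, and this is optimal. We also show that the preparation of the data matters: a vortex trapped in a junction turns the Kirchhoff condition into a $\delta$-coupling proportional to the trapped mass.

## 1. Introduction

The nonlinear Schrödinger equation (NLS) on a metric graph is widely used as a model of condensates and light in thin branched structures. Noja [N, §1.1] conjectured that it is the limit of NLS on a shrinking system of tubes. He asked which vertex conditions appear, and how they depend on the junctions and on the condition at the walls. Uecker, Grieser, Sobirov, Babajanov and Matrasulov [U] gave numerical evidence for a Neumann Y-junction and left open the norms in which convergence could be proved.

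The best previous results known to me are the following.

* **Linear equations.** Neumann walls give Kirchhoff conditions (Rubinstein–Schatzman [RS], Kuchment–Zeng [KZ], Exner–Post [EP]). For Dirichlet walls the conditions are determined by scattering in the junction at the threshold energy (Molchanov–Vainberg [MV], Grieser [G]).
* **Stationary nonlinear equations.** There are results for Ginzburg–Landau minimizers [RS], for semilinear Neumann problems (Kosugi [Ko]), and for ground states on open books (Le Coz–Shakarov [LS]). Most recently, Shakarov [S] treated a symmetric standing wave on the planar Neumann cross.
* **Time-dependent NLS without junctions.** Harmonic confinement is treated in [BMSW]. Méhats and Raymond [MR] treat one smooth planar Dirichlet tube, with error $O(\varepsilon^{1/2})$ in the energy space.

Theorem 1 proves the conjecture for the cubic equation when the junctions shrink at the same rate as the tubes. Other scalings of the junction are not considered. Theorem 2 gives a nonlinear limit whose vertex condition differs from the linear one.

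The starting point is the key idea of [MR]. After the transverse ground-state energy is subtracted, the conserved energy and the transverse spectral gap confine the solution to the first transverse mode. One-dimensional $L^\infty$ bounds then control the nonlinearity.

This coercivity fails at a Dirichlet junction. Already the plain cross has a trapped mode [SRW], with energy of order $-\varepsilon^{-2}$. We show that coercivity survives modulo finitely many junction amplitudes, and we control those amplitudes dynamically.

## 2. Setting and results

### The network

Let $d\in\{2,3\}$. Let $G$ be a metric graph with finitely many edges, each a bounded interval or a half-line. On an edge end $j$ at a vertex $v$, let $s$ be the distance to $v$. Removing $\{s<\varepsilon\}$ from every end gives a graph $G_\varepsilon$ with slightly shorter edges.

Each edge $e$ carries a bounded connected Lipschitz cross-section $\omega_e\subset\mathbb R^{d-1}$. Each vertex carries a bounded connected Lipschitz domain $Q_v\subset\mathbb R^d$, whose boundary contains a flat face congruent to $\omega_j$ for each end $j$ at $v$. These faces have disjoint closures.

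The network $\Omega_\varepsilon$ is obtained by gluing the junctions $\varepsilon Q_v$ to tubes of cross-section $\varepsilon\omega_e$ over the edges of $G_\varepsilon$. Near $v$ it coincides with $\varepsilon\Pi_v$, where $\Pi_v$ is $Q_v$ with the half-cylinders $\{s\ge1\}\times\omega_j$ attached.

We impose Dirichlet conditions on all walls, or Neumann conditions on all walls. Let $\mathcal V\subset H^1(\Omega_\varepsilon)$ be the corresponding form domain. Let $\mu_e$ be the first eigenvalue of $\omega_e$, with positive normalized eigenfunction $\chi_e$, and put $\mu=\min_e\mu_e$. If $\mu_e>\mu$, we set $\chi_e=0$ instead, and omit $e$ from all functions on the graph and all vectors of vertex values.

Norms on $\Omega_\varepsilon$ use the measure $\varepsilon^{1-d}dx$, and $\|\cdot\|$ denotes an $L^2$ norm. For $\lambda\in\mathbb R$ and $f(u)=|u|^2u$ we study
$$i\partial_tu=Au+\lambda f(u),\qquad A=-\Delta-\mu\varepsilon^{-2}.\tag{1}$$
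Let $a$ be the quadratic form of $A$, and let $E(u)=a(u)+\frac\lambda2\|u\|_4^4$.

A *weak solution* is a solution $u\in L^\infty([0,T];\mathcal V)\cap C([0,T];L^2)$ with $E(u(t))\le E(u(0))$. It conserves $\|u\|$. The standard regularization argument [C, Theorem 3.3.5] gives, for fixed $\varepsilon$, a weak solution on a time interval depending only on $\|u(0)\|_{H^1}$. We do not need uniqueness.

On a tube, put $u^G(s)=\int_{\omega_e}u(s,\varepsilon y)\chi_e(y)\,dy$. For a function $\theta$ on the graph, $\theta\chi$ denotes the function equal to $\theta(s)\chi_e(y)$ at $(s,\varepsilon y)$ and to zero in the junctions. Put $u^\flat=u-u^G\chi$. On $\Pi_v$ we define the first modes $U_j(s)$ and the remainder $U^\flat$ in the same way. Sobolev norms and quadratic forms of such remainders are computed piece by piece.

For a function $\psi$ on $G$ or $G_\varepsilon$, we write $\psi(v)$ and $\psi'(v)$ for the vectors of end values and outgoing derivatives at $v$. We abbreviate $u(v)=u^G(v)$ and $u'(v)=(u^G)'(v)$.

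### The limit equation

Let $N_v$ be the space of weak solutions of $(\Delta+\mu)\Psi=0$ on $\Pi_v$, with the wall condition, for which every $\Psi_j$ is constant and $\Psi^\flat\in H^1$. Put
$$\mathcal A_v=\{(\Psi_j)_j:\Psi\in N_v\}.$$
Let $P$ and $P^\perp$ be the orthogonal projections onto $\mathcal A_v$ and $\mathcal A_v^\perp$. With $\lambda_e=\lambda\int\chi_e^4$, the limit equation is
$$i\partial_t\theta=-\theta''+\lambda_ef(\theta),\qquad\theta(v)\in\mathcal A_v,\qquad\theta'(v)\perp\mathcal A_v.\tag{2}$$
Its energy space is $X=\{\theta\in\bigoplus_eH^1(e):\theta(v)\in\mathcal A_v\text{ for all }v\}$.

The same regularization gives solutions of (2). They are global and bounded in $H^1$, by the one-dimensional inequality $\|\theta\|_\infty^2\lesssim\|\theta\|\|\theta\|_{H^1}$. By Gronwall's lemma they are unique, and on bounded time intervals the flow is $L^2$-Lipschitz on bounded subsets of $X$.

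### Junction amplitudes

Let $\Phi_k$ be real orthonormal eigenfunctions of $-\Delta-\mu$ on $\Pi_v$ for its negative eigenvalues $-\nu_k$. These are the *trapped modes*. Let $\Theta_l$ be a real orthonormal basis of $N_v\cap L^2$. These are the *threshold modes*. Both families are finite by Lemma 1.

Fix $\delta>0$ such that all edges are longer than $5\delta$. Fix a smooth cutoff $0\le\eta\le1$, with $\eta(s)=1$ for $s\le\delta$, $\eta(s)=0$ for $s\ge2\delta$, and $\sqrt{1-\eta^2}$ smooth. Let $\eta_v$ equal $1$ on $\varepsilon Q_v$, equal $\eta(s)$ on the adjacent ends, and vanish elsewhere. For $W$ on $\Pi_v$ put
$$W^\varepsilon=\eta_vW(\cdot/\varepsilon),\qquad(u|W)=\varepsilon^{-1}\langle u,W^\varepsilon\rangle.$$
Collect the numbers $(u|\Phi_k)$ over all vertices into a vector $b(u)$, and the numbers $(u|\Theta_l)$ into $c(u)$. Define
$$\mathcal N_\varepsilon(u)=\|u\|^2+\max(a(u),0)+\varepsilon^{-1}|b(u)|^2+|c(u)|^2.$$
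The term $\varepsilon^{-1}|b|^2$ measures the negative energy stored in the trapped modes.

**Theorem 1.** *For all $M,T>0$ there are $\varepsilon_0,C>0$ such that the following holds for $\varepsilon<\varepsilon_0$.*

*(a) If $u_0\in\mathcal V$ and $\mathcal N_\varepsilon(u_0)\le M$, then (1) has a weak solution on $[0,T]$ with datum $u_0$. Every such solution satisfies $\mathcal N_\varepsilon(u(t))\le C$ on $[0,T]$.*

*(b) If moreover $\theta$ solves (2) with datum $\theta_0\in X$ and $\|\theta_0\|_{H^1}\le M$, then*
$$\sup_{0\le t\le T}\|u(t)-\theta(t)\chi\|\le C\big(\|u_0-\theta_0\chi\|+\varepsilon^{1/2}\big).$$
*In general the exponent $1/2$ cannot be improved.*

*(c) For every such $\theta_0$ there is $u_0\in\mathcal V$ with $\mathcal N_\varepsilon(u_0)\le C$ and $\|u_0-\theta_0\chi\|\le C\varepsilon^{1/2}$.*

For Neumann walls, $b$ and $c$ are absent, $\mathcal N_\varepsilon(u)=\|u\|_{H^1}^2$, and $N_v$ consists of the constants. The function $p=|\omega_e|^{-1/2}\theta$ then solves $ip_t=-p''+\lambda f(p)$. It is continuous on $G$ and satisfies the Kirchhoff condition $\sum_j|\omega_j|p_j'(0)=0$. For Dirichlet walls with $\mathcal A_v=\{0\}$, the edges decouple at $v$.

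For the second result, take $d=3$ and Neumann walls. Write $B_r$ for the disc of radius $r$. Let $Q=(-5,5)\times B_1$, with two coaxial infinite tubes of cross-section $\omega=B_{1/2}$ attached to its end faces. Then $G=\mathbb R$, and the vertex is invisible in (2).

In Section 6 we show that $-\Delta$ on $\Pi$ has a normalized ground state $\Phi$ in the sector of angular momentum one. Put $\varphi=\varepsilon^{-1/2}\Phi(\cdot/\varepsilon)$.

**Theorem 2.** *Let $u_0=u_0^{\rm s}+\beta_0\varphi$, where $\beta_0\in\mathbb C$ is fixed and $u_0^{\rm s}$ is axisymmetric and bounded in $H^1(\Omega_\varepsilon)$. Suppose that $\|u_0^{\rm s}-\theta_0\chi\|\to0$ for some $\theta_0\in H^1(\mathbb R)$.*

*For small $\varepsilon$, weak solutions exist for all $t\ge0$. For any choice of them, $\|u^G(t)-\theta(t)\|_{L^2(G_\varepsilon)}\to0$ locally uniformly in $t$. Here $\theta$ is the $H^1(\mathbb R)$ solution, with datum $\theta_0$, of*
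$$i\partial_t\theta=-\theta''+\frac\lambda{|\omega|}f(\theta)\quad(s\ne0),\qquad\theta'(0+)-\theta'(0-)=\frac{2\lambda|\beta_0|^2}{|\omega|}\,\theta(0).$$

Throughout the proofs, $\varepsilon$ is small, implicit constants are independent of $\varepsilon$, and $O(\varepsilon^\infty)$ denotes an exponentially small quantity.

## 3. Coercivity

### The model junction

Fix a vertex. Let $\mathcal H$ be the space of functions $U$ on $\Pi$ that are $H^1$ on bounded parts, vanish on the walls in the Dirichlet case, and satisfy
$$\|U\|_{\mathcal H}^2=\|U^\flat\|_{H^1}^2+\sum_j\|U_j'\|^2<\infty.$$
The trace theorem in $Q$ controls $U(1)=(U_j(1))_j$. Hence $\mathcal H$ is a Hilbert space, and
$$\|U\|_{L^6(Q\cup\{n\le s\le n+1\})}\lesssim n^{1/2}\|U\|_{\mathcal H}\qquad(n\ge1).\tag{3}$$
Functions of bounded support are dense in $\mathcal H$, because a constant on a half-line can be cut off at arbitrarily small cost in $\|U_j'\|$. The form of $-\Delta-\mu$ extends to $\mathcal H$ as
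$$q(U)=\int\big(|\nabla U^\flat|^2-\mu|U^\flat|^2\big)+\sum_j\|U_j'\|^2.$$

**Lemma 1.** *The space $N$ is the kernel of $q$ and has finite dimension. The negative spectrum of $-\Delta-\mu$ consists of finitely many eigenvalues, counted with multiplicity. The functions $\Phi_k$, $\Theta_l$, and $\Psi^\flat$ for $\Psi\in N$, decay exponentially in $H^1$. Moreover:*

*(i) $\operatorname{dist}_{\mathcal H}(U,N)^2\lesssim q^+(U):=q(U)+2\sum_k\nu_k|\langle U,\Phi_k\rangle|^2$.*

*(ii) For each $\beta\in\mathcal A^\perp$ there is $W\in\mathcal H$ with $q(V,W)=V(1)\cdot\bar\beta$ for all $V\in\mathcal H$. For any such $W$, the $W_j$ are constant and $W^\flat$ decays exponentially in $H^1$.*

*Proof.* By the transverse spectral gap, $q+(\mu+1)\|\cdot\|_{L^2(Q)}^2$ is equivalent to $\|\cdot\|_{\mathcal H}^2$. In this inner product, Rellich's theorem shows that $q$ is represented by the identity minus a compact operator. So $q$ has finite negative index and a finite-dimensional kernel. By density, the kernel is $N$.

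The Fredholm alternative gives $W$ in (ii). Testing with $\phi(s)\chi_j$, where $\phi(1)=0$, gives $W_j'=0$. All decay statements follow by separation of variables on the ends.

The spectral theorem gives $q^+(U)\ge\sum_k\nu_k|\langle U,\Phi_k\rangle|^2$ when $U$ has bounded support. By (3) and density, this holds on $\mathcal H$. Thus $q^+\ge0$ and $\ker q^+\subset N$. Since $q^+$ is also a compact perturbation of the identity, it is coercive modulo its kernel. ∎

Each element of $N$ is determined by its end values $\alpha\in\mathcal A$ and its coefficients $c_l=\langle\Psi,\Theta_l\rangle$. We denote it by $\Psi(\alpha,c)$, and set $|\Psi|^2=|\alpha|^2+|c|^2$.

### The network

Put $[\![w]\!]^2=\|w\|^2+\varepsilon^2\|\nabla w\|^2$. Rescaling the Sobolev inequality gives
$$\|w\|_p\lesssim\varepsilon^{1/p-1/2}[\![w]\!],\qquad2\le p\le6.\tag{4}$$
Define a Hilbert norm on $\mathcal V$ by
$$\|u\|_\varepsilon^2=\|u^G\|_{H^1}^2+\min_{\Psi_v\in N_v}\Big(\sum_v|\Psi_v|^2+\varepsilon^{-2}\big[\!\big[u^\flat-\textstyle\sum_v(\Psi_v^\flat)^\varepsilon\big]\!\big]^2\Big).$$
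Given $u$, define $U_v\in\mathcal H$ by
$$U_v^\flat(y)=(\eta_vu^\flat)(\varepsilon y),\qquad(U_v)_j(s)=u^G_j(\min(\varepsilon s,2\delta)).$$
Thus $U_v=u(\varepsilon\,\cdot)$ on $Q_v$ and for $s\le\delta/\varepsilon$. Put $\Psi_v[u]=\Psi(Pu(v),c(u))$, using the components of $c$ that belong to $v$.

**Lemma 2.** *We have $\|u\|_\varepsilon^2\asymp\mathcal N_\varepsilon(u)$ and $|a(u,w)|\lesssim\|u\|_\varepsilon\|w\|_\varepsilon$. Also,*
$$\|U_v-\Psi_v[u]\|_{\mathcal H}+|P^\perp u(v)|\lesssim\varepsilon^{1/2}\|u\|_\varepsilon.\tag{5}$$

*Proof.* Let $\eta_0=(1-\sum_v\eta_v^2)^{1/2}$. We have $a(u)=\|(u^G)'\|^2+a(u^\flat)$. The IMS localization formula for the last term gives
$$a(u)=\varepsilon^{-1}\sum_vq(U_v)+B+O(\|u\|^2),\qquad B=\|(u^G)'\|_{L^2(G')}^2+a(\eta_0u^\flat).\tag{6}$$
Here $G'$ is the part of $G$ at distance at least $2\delta$ from the vertices. The transverse gap gives $a(\eta_0u^\flat)\asymp\varepsilon^{-2}[\![\eta_0u^\flat]\!]^2$. By exponential decay, $\langle U_v,\Phi_k\rangle$ and $\langle U_v,\Theta_l\rangle$ equal $b_k$ and $c_l$ up to $O(\varepsilon^\infty)\|u\|_\varepsilon$.

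Let $\Psi_v\in N_v$ be nearest to $U_v$. Lemma 1(i) and (6) give
$$S:=\varepsilon^{-1}\sum_v\|U_v-\Psi_v\|_{\mathcal H}^2+B\lesssim\mathcal N_\varepsilon(u)+O(\varepsilon^\infty)\|u\|_\varepsilon^2.$$
We have $\|(u^G)'\|^2\lesssim S$. The identity
$$u^\flat-\sum_v(\Psi_v^\flat)^\varepsilon=\sum_v\eta_v\,(U_v^\flat-\Psi_v^\flat)(\cdot/\varepsilon)+\eta_0^2u^\flat$$
shows that $\varepsilon^{-2}[\![\cdot]\!]^2$ of its left side is $O(S)$. Comparing end values and $\Theta_l$-coefficients gives
$$|\Psi_v|^2\lesssim\|u^G\|_{H^1}^2+|c|^2+\varepsilon S+O(\varepsilon^\infty)\|u\|_\varepsilon^2.$$
Absorbing the exponentially small terms, we obtain $\|u\|_\varepsilon^2\lesssim\mathcal N_\varepsilon(u)$.

Conversely, let $\Psi_v$ be the minimizers in the definition of $\|u\|_\varepsilon$. Then
$$\|U_v-\Psi_v\|_{\mathcal H}\lesssim\varepsilon^{1/2}\|u\|_\varepsilon,\qquad B+\|u\|^2\lesssim\|u\|_\varepsilon^2.$$
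Since $q(U_v)=q(U_v-\Psi_v)$, (6) gives $|a(u)|\lesssim\|u\|_\varepsilon^2$, and polarization gives the bound on $a(u,w)$. Next, $-\nu_k\langle\Psi_v,\Phi_k\rangle=q(\Psi_v,\Phi_k)=0$, so $|b|\lesssim\varepsilon^{1/2}\|u\|_\varepsilon$. Finally, $u(v)$ and $c(u)$ differ from the coordinates of $\Psi_v$ by $O(\varepsilon^{1/2})\|u\|_\varepsilon$. This proves (5) and $|c|\lesssim\|u\|_\varepsilon$. ∎

We record some consequences. By (4) and the boundedness of $\chi_e$,
$$\|u^\flat\|_p\lesssim\varepsilon^{1/p}\|u\|_\varepsilon\quad(2\le p\le6),\qquad\|f(u)-f(u^G\chi)\|\lesssim\varepsilon^{1/2}\|u\|_\varepsilon^3.\tag{7}$$
Let $W$ be a fixed function on $\Pi_v$ that decays exponentially in $L^2$. Use (3), (5) and $|f(\Psi+R)-f(\Psi)|\lesssim|\Psi|^2|R|+|R|^3$ on each slab. This gives
$$|(u|W)|\lesssim|\Psi_v[u]|+\varepsilon^{1/2}\|u\|_\varepsilon,\tag{8}$$
$$|(f(u)|W)-\langle f(\Psi_v[u]),W\rangle|\lesssim\varepsilon^{1/2}|\Psi_v[u]|^2\|u\|_\varepsilon+\varepsilon^{3/2}\|u\|_\varepsilon^3.\tag{9}$$

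Suppose that $iu_t=Au+F$ and that $\|u\|_\varepsilon+\|F\|\le n$ on $[t,t+h]$. Pairing the equation with $u(t+h)-u(t)$ gives
$$\|u(t+h)-u(t)\|\lesssim nh^{1/2}.\tag{10}$$
The same holds on the graph, with the $H^1$ norm in place of $\|\cdot\|_\varepsilon$.

## 4. Vertex traces and threshold modes

For $\sigma\in\mathbb R$ write $\langle\sigma\rangle=1+|\sigma|$. For $\psi$ edgewise $H^2$ on $G$ or $G_\varepsilon$, define its *trace* and its *defect* by
$$\operatorname{tr}\psi=\sum_v\big(|\psi(v)|+\langle\sigma\rangle^{-1/2}|\psi'(v)|\big),\qquad\operatorname{def}\psi=\sum_v\big(\langle\sigma\rangle^{1/2}|P^\perp\psi(v)|+|P\psi'(v)|\big).$$
The defect vanishes exactly when the vertex conditions in (2) hold.

For $|\sigma|<1$ put $[g]_\sigma=\|g\|$. For $|\sigma|\ge1$, let $[g]_\sigma$ be the sum of the quantities $|\int\eta(s)e^{i\xi s}g(s)\,ds|$ over all edge ends, with $s$ measured from that end. The sum includes both values $\xi=\pm\sqrt\sigma$ if $\sigma\ge1$, and the single value $\xi=i\sqrt{|\sigma|}$ if $\sigma\le-1$. Then
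$$[g]_\sigma\lesssim\|g\|,\qquad[g]_\sigma\lesssim\langle\sigma\rangle^{-1/2}\|g\|_{H^1},\qquad\int_{\mathbb R}\frac{[g]_\sigma^2}{\langle\sigma\rangle}\,d\sigma\lesssim\|g\|^2.\tag{11}$$
The second bound follows by integration by parts. The third follows from Plancherel's theorem for $\sigma\ge1$, and from $[g]_\sigma\lesssim|\sigma|^{-1/4}\|g\|$ for $\sigma\le-1$.

**Lemma 3.** *If $-\psi''-\sigma\psi=g$ on each edge, then*
$$\operatorname{tr}\psi\lesssim\|\psi\|+\langle\sigma\rangle^{-1/2}\big([g]_\sigma+\operatorname{def}\psi\big).$$

*Proof.* For $|\sigma|<1$ this is the Sobolev inequality. For $|\sigma|\ge1$, two integrations by parts on an end give
$$\psi'(0)-i\xi\psi(0)=\int\eta e^{i\xi s}g\,ds+\int(\eta''+2i\xi\eta')e^{i\xi s}\psi\,ds.$$
For $\sigma\ge1$, the two signs of $\xi$ bound $\psi(0)$ and $\psi'(0)$ separately. For $\sigma\le-1$, we obtain a bound on $\psi'(v)+|\sigma|^{1/2}\psi(v)$. Applying $P$ and $P^\perp$ to this vector controls the two components that do not appear in $\operatorname{def}\psi$. ∎

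We use the Laplace transform in time, in the spirit of Kato's smoothing estimates [Ka]. For fixed $\gamma>0$, put $z=\sigma+i\gamma$ and $\hat w=\int_0^\infty e^{izt}w(t)\,dt$.

Suppose that $\|w(t)\|\lesssim1$ and that $\|w(t+h)-w(t)\|\lesssim(1+t)h^{1/2}$ for $0<h\le1$. Apply Plancherel's theorem to the $h$-difference of $e^{-\gamma t}w1_{t\ge0}$, and average over $0<h<1/R$. This gives
$$\int_{|\sigma|>R}\|\hat w\|^2\,d\sigma\lesssim R^{-1}\qquad(R\ge1).\tag{12}$$

**Lemma 4.** *Let $\theta\in L^\infty(\mathbb R_+;X)$ solve $i\theta_t=-\theta''+F$ weakly on $G$, with the vertex conditions in (2) and with $F\in L^\infty(\mathbb R_+;L^2)$. For $R\ge1$,*
$$\int_{|\sigma|>R}(\operatorname{tr}\hat\theta)^2\,d\sigma\lesssim R^{-1},\qquad\int_{|\sigma|\le R}\langle\sigma\rangle^2(\operatorname{tr}\hat\theta)^2\,d\sigma\lesssim R.$$
*The constants depend on $\gamma$ and on bounds for $\theta$ and $F$ in these spaces.*

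*Proof.* We have $\operatorname{def}\hat\theta=0$ and $-\hat\theta''-\sigma\hat\theta=i\gamma\hat\theta-i\theta|_{t=0}-\hat F$. Lemma 3 and (11) give
$$\operatorname{tr}\hat\theta\lesssim\|\hat\theta\|+\langle\sigma\rangle^{-1}+\langle\sigma\rangle^{-1/2}\|\hat F\|.$$
The first bound follows from (10), (12) and Plancherel's theorem. The second follows by dyadic summation. ∎

The threshold amplitudes at $v$ will be shown to follow the ordinary differential equation
$$i\dot c_l=\lambda\langle f(\Psi(\alpha(t),c)),\Theta_l\rangle,\qquad\alpha(t)=\theta(t,v),\tag{13}$$
where $\theta$ solves (2). This equation is superlinear and its forcing is rough, so blow-up has to be excluded.

**Lemma 5.** *Solutions of (13) exist on $[0,T]$ and are bounded there in terms of $T$, $|c(0)|$ and $\|\theta_0\|_{H^1}$.*

*Proof.* Equation (13) reads $i\dot c=\lambda\partial_{\bar c}H(\alpha,c)$, where
$$H(\alpha,c)=\tfrac12\int_\Pi\big(|\Psi(\alpha,c)|^4-|\Psi(\alpha,0)|^4\big)$$
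is a quartic polynomial. Let $|c|_*=\|\sum_lc_l\Theta_l\|_{L^4}$. For bounded $\alpha$ we have $H=\frac12|c|_*^4+O(1+|c|^3)$.

For $R\ge1$, mollify $e^{-t}\alpha(t)1_{t\ge0}$ at scale $R^{-2}$ and multiply by $e^t$. This gives uniformly bounded $\mathcal A$-valued functions $\alpha_R$ on $[0,T]$. By Lemma 4 with $\gamma=1$,
$$\|\alpha-\alpha_R\|_{L^2(0,T)}\lesssim R^{-1},\qquad\|\dot\alpha_R\|_{L^2(0,T)}\lesssim R.$$

Suppose that $|c|_*$ goes from $R$ to $2R$ on an interval $I\subset[0,T]$ without exceeding $2R$. The Hamiltonian vector field of $H(\alpha_R,\cdot)$ preserves $H(\alpha_R,\cdot)$. Hence on $I$,
$$\Big|\frac d{dt}H(\alpha_R,c)\Big|\lesssim R^3|\dot\alpha_R|+R^5|\alpha-\alpha_R|.$$
Integration gives $\frac{15}2R^4-O(R^3)\lesssim R^4|I|^{1/2}$. For large $R$, each doubling therefore takes a time bounded below independently of $R$. Only boundedly many doublings fit in $[0,T]$. ∎

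## 5. Proof of Theorem 1

### Initial data

For (c), take $u_0^\flat=\sum_v(\Psi(\theta_0(v),0)^\flat)^\varepsilon$. Take $u_0^G=\theta_0$, corrected near each end by subtracting $(\theta_0(\varepsilon)-\theta_0(0))(2-s/\varepsilon)_+$. The traces match across the faces, so $u_0\in\mathcal V$. Since $|\theta_0(\varepsilon)-\theta_0(0)|\le M\varepsilon^{1/2}$, we have $\|u_0\|_\varepsilon\lesssim M$. Lemma 2 and (7) now give (c).

From here on, constants may depend on $M$ and $T$. Let $u_0$ be as in (a). Define $\tilde\theta_0\in X$ to be $u_0^G$ away from the vertices. Near $v$, let it equal $Pu_0(v)$ for $s\le\varepsilon$, and $u_0^G-P^\perp u_0(v)(2-s/\varepsilon)_+$ for $s\ge\varepsilon$. By (5),
$$\|\tilde\theta_0\|_{H^1}\lesssim1,\qquad\|u_0^G-\tilde\theta_0\|_{L^2(G_\varepsilon)}\lesssim\varepsilon.\tag{14}$$
Also $\|\tilde\theta_0-\theta_0\|\lesssim\|u_0-\theta_0\chi\|+\varepsilon^{1/2}$. Since the graph flow is Lipschitz, it suffices to let $\theta$ have datum $\tilde\theta_0$ and to prove an error bound $O(\varepsilon^{1/2})$.

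### The bootstrap

Let $c^0$ solve (13) at every vertex, with $c^0(0)=c(u_0)$. For a weak solution $u$, the function
$$Y(t)=\|u^G(t)\|_\infty+\|u(t)\|_4+|c(u(t))|$$
is continuous, by interpolation. By Lemma 5 we can fix $L=L(M,T)$ such that
$$Y(0)\le L-2,\qquad\sup_{[0,T]}\big(\|\theta\|_\infty+\|\theta\chi\|_4+|c^0|\big)\le L-2.$$
Assume that $u$ exists and $Y\le L$ on $[0,T_1]\subset[0,T]$. We show that then $Y\le L-1$ on $[0,T_1]$. Constants below may depend on $L$, but not on $T_1$.

### Step 1. The trapped modes stay unexcited

Let $n(t)=1+\varepsilon^{-1/2}\max_{[0,t]}|b(u)|$. This is continuous, and $n(0)\lesssim1$. The energy inequality and $Y\le L$ bound $a(u(t))$ from above. Hence Lemma 2 gives $\|u(t)\|_\varepsilon\lesssim n(t)$.

We work first on the interval where $n\le\varepsilon^{-1/6}$. There (7) gives $\|f(u)\|\lesssim1$. In $L^2$ we have $A\Phi_k^\varepsilon=-\nu_k\varepsilon^{-2}\Phi_k^\varepsilon+O(\varepsilon^\infty)$ and $A\Theta_l^\varepsilon=O(\varepsilon^\infty)$. Since $|\Psi_v[u]|\lesssim1$, (9) gives
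$$i\dot b_k=-\nu_k\varepsilon^{-2}b_k+\lambda p_k+O(\varepsilon^{1/2}n),\qquad p_k=\langle f(\Psi_v[u]),\Phi_k\rangle,\tag{15}$$
$$i\dot c_l=\lambda\langle f(\Psi_v[u]),\Theta_l\rangle+O(\varepsilon^{1/2}n).\tag{16}$$
In particular, $|p_k|+|\dot c|\lesssim1$.

Let $h=\pi\varepsilon^2/\nu_k$, half a period of the oscillation in (15). By (10), $\|u(t)-u(t-h)\|\lesssim\varepsilon n(t)$. One-dimensional interpolation gives $\|u^G(t)-u^G(t-h)\|_\infty\lesssim\varepsilon^{1/2}n(t)$. Therefore $|p_k(t)-p_k(t-h)|\lesssim\varepsilon^{1/2}n(t)$.

Shifting the integration variable by $h$ changes the sign of $e^{-i\nu_k\tau/\varepsilon^2}$. It follows that
$$\Big|\int_0^te^{-i\nu_k\tau/\varepsilon^2}p_k(\tau)\,d\tau\Big|\lesssim\varepsilon^2+\varepsilon^{1/2}\int_0^tn.$$
Duhamel's formula for (15) now gives the linear inequality $n(t)\lesssim1+\int_0^tn$. Thus $n\lesssim1$, and continuity removes the restriction $n\le\varepsilon^{-1/6}$. We have proved
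$$\|u(t)\|_\varepsilon\lesssim1\quad\text{on }[0,T_1].\tag{17}$$

### Step 2. The vertex conditions hold approximately

Continue $u$ and $\theta$ for $t>T_1$ by their linear flows. They then solve linear equations on $\mathbb R_+$, with sources
$$F=\lambda1_{[0,T_1]}f(u),\qquad F^0=\lambda_e1_{[0,T_1]}f(\theta).$$
After $T_1$, both $\|u\|$ and $a(u)$ are constant, while $|b|$ and $c$ change at rate $O(\varepsilon^\infty)$. So $\|u(t)\|_\varepsilon\lesssim1+t$ and $|\dot c|\lesssim1$ on $\mathbb R_+$.

Let $w=u^G-\theta$ on $G_\varepsilon$. By (7) and (17), there is a constant $\Lambda\ge1$ such that
$$\|F^G-F^0\|_{L^2(G_\varepsilon)}\le\Lambda\|w\|+C\varepsilon^{1/2}.$$
Fix $\gamma=4\Lambda$ in the Laplace transform. Then
$$-\hat w''-z\hat w=\Gamma:=-iw|_{t=0}-(\hat F^G-\hat F^0).$$
By (14) and Plancherel's theorem,
$$\|\Gamma\|_{L^2(\langle\sigma\rangle\le1/\varepsilon;\,L^2)}\le\Lambda\|\hat w\|_{L^2(\mathbb R;L^2)}+C\varepsilon^{1/2}.\tag{18}$$

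We claim that for $\langle\sigma\rangle\le1/\varepsilon$,
$$\operatorname{def}\hat w\lesssim\varepsilon\langle\sigma\rangle\operatorname{tr}\hat w+\rho(\sigma),\qquad\text{where }\ \|\rho\|_{L^2(\langle\sigma\rangle\le1/\varepsilon)}\lesssim\varepsilon^{1/2}.\tag{19}$$

*The defect of $\hat u^G$.* We have $\hat u\in D(A)$ and $A\hat u=z\hat u-iu_0-\hat F$. Let $W$ and $\beta$ be as in Lemma 1(ii), and put $\alpha=(W_j)_j$. Split the identity $a(\hat u,W^\varepsilon)=\langle A\hat u,W^\varepsilon\rangle$ into first modes and remainders.

After an integration by parts, the first-mode terms on the two sides cancel, except for the boundary term $-\hat u'(v)\cdot\bar\alpha$ on the left. Up to an exponentially small error, the remainders contribute $\varepsilon^{-1}q(\hat U_v,W)=\varepsilon^{-1}\hat u(v)\cdot\bar\beta$ on the left. Hence
$$\varepsilon^{-1}\hat u(v)\cdot\bar\beta-\hat u'(v)\cdot\bar\alpha=\varepsilon(A\hat u|W^\flat)+O(\varepsilon^\infty)\|\hat u\|_\varepsilon.\tag{20}$$

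By (8) and (9), $(u_0|W^\flat)$ and $(\hat F|W^\flat)$ are bounded. So is $z\hat c$, because $c(0)$ and $\dot c$ are bounded. Applying (8) to $\hat u$, we get
$$|(A\hat u|W^\flat)|\lesssim m:=\langle\sigma\rangle|\hat u(v)|+1+\varepsilon^{-1/2}\|\hat u\|_\varepsilon.$$
In (20), first take $\beta=0$ and let $W$ run through a basis of $N_v$. Then let $\beta$ run through a basis of $\mathcal A_v^\perp$. This gives
$$|P\hat u'(v)|\lesssim\varepsilon m,\qquad|P^\perp\hat u(v)|\lesssim\varepsilon|\hat u'(v)|+\varepsilon^2m.$$
Consequently,
$$\operatorname{def}\hat u^G\lesssim\varepsilon\langle\sigma\rangle\operatorname{tr}\hat u^G+\varepsilon+\varepsilon^{1/2}\|\hat u\|_\varepsilon.$$

*The defect of $\hat\theta$ on $G_\varepsilon$.* Write $\operatorname{tr}_G$ for the trace on the full graph, where $\hat\theta$ has no defect. Since $\tilde\theta_0$ and $F^0$ are bounded functions, $\hat\theta''=-z\hat\theta+O(1)$ pointwise. Integrate this over $0\le s\le\varepsilon$ on an end, using that $\varepsilon^2|z|$ is small. We get
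$$\langle\sigma\rangle^{1/2}|\hat\theta(\varepsilon)-\hat\theta(0)|+|\hat\theta'(\varepsilon)-\hat\theta'(0)|\lesssim\varepsilon\langle\sigma\rangle\operatorname{tr}_G\hat\theta+\varepsilon.$$
Thus on $G_\varepsilon$ we have $\operatorname{def}\hat\theta\lesssim\varepsilon\langle\sigma\rangle\operatorname{tr}_G\hat\theta+\varepsilon$ and $\operatorname{tr}\hat\theta\lesssim\operatorname{tr}_G\hat\theta+\varepsilon$.

Since $\hat u^G=\hat w+\hat\theta$, the inequality in (19) holds with
$$\rho=\varepsilon\langle\sigma\rangle\operatorname{tr}_G\hat\theta+\varepsilon+\varepsilon^{1/2}\|\hat u\|_\varepsilon.$$
The bound on $\rho$ follows from Lemma 4 and from Plancherel's theorem for the Hilbert norm $\|\cdot\|_\varepsilon$.

### Step 3. The error estimate

Let $A_*$ be the self-adjoint operator $-d^2/ds^2$ on $G_\varepsilon$ with the vertex conditions in (2). Take $\zeta\in L^2(G_\varepsilon)$ with $\|\zeta\|=1$, and put $\psi=(A_*-\bar z)^{-1}\zeta$.

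The spectral theorem gives $\|\psi\|\le\gamma^{-1}$ and $\int\|\psi\|^2d\sigma=\pi/\gamma$. Lemma 3 and (11) then give
$$\operatorname{tr}\psi\lesssim1,\qquad\int(\operatorname{tr}\psi)^2\,d\sigma\lesssim1.\tag{21}$$
Because $\psi(v)\in\mathcal A_v$ and $\psi'(v)\perp\mathcal A_v$, Green's formula gives
$$|\langle\hat w,\zeta\rangle|\le\|\Gamma\|\,\|\psi\|+\operatorname{def}\hat w\cdot\operatorname{tr}\psi.\tag{22}$$
Hence $\|\hat w\|\le\gamma^{-1}\|\Gamma\|+C\operatorname{def}\hat w$. By Lemma 3, $\operatorname{tr}\hat w\lesssim\|\Gamma\|+\operatorname{def}\hat w$.

Let $\Sigma=\{\langle\sigma\rangle\le\kappa/\varepsilon\}$, where $\kappa\in(0,1)$ is a small constant. On $\Sigma$, insert the last bound into (19) and absorb the defect. For small enough $\kappa$,
$$\operatorname{def}\hat w\lesssim\kappa\|\Gamma\|+\rho,\qquad\|\hat w\|\le2\gamma^{-1}\|\Gamma\|+C\rho.$$
Outside $\Sigma$ we use (12), which applies by (10). With (18) and $\gamma=4\Lambda$, this yields
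$$\|\hat w\|_{L^2(\mathbb R;L^2)}\le\tfrac12\|\hat w\|_{L^2(\mathbb R;L^2)}+C\varepsilon^{1/2}.$$
Thus $\|\Gamma\|$ and $\operatorname{def}\hat w$ are both $O(\varepsilon^{1/2})$ in $L^2(\Sigma)$. By (21), (22) and the Cauchy–Schwarz inequality,
$$\int_\Sigma|\langle\hat w,\zeta\rangle|\,d\sigma\lesssim\varepsilon^{1/2},$$
uniformly in $\zeta$.

Put $w_\gamma=e^{-\gamma t}w1_{t\ge0}$. Let $K$ be a Schwartz function of integral one whose Fourier transform is supported in $[-\kappa/2,\kappa/2]$, and let $K_\varepsilon=\varepsilon^{-1}K(\cdot/\varepsilon)$. Fourier inversion gives $\sup_t\|K_\varepsilon*w_\gamma(t)\|\lesssim\varepsilon^{1/2}$.

By (10) and (14), $\|w_\gamma(t+h)-w_\gamma(t)\|\lesssim|h|^{1/2}+\varepsilon$ for all real $t$ and $h$. So $\sup_t\|w_\gamma-K_\varepsilon*w_\gamma\|\lesssim\varepsilon^{1/2}$ as well. We conclude that
$$\sup_{[0,T_1]}\|u^G-\theta\|_{L^2(G_\varepsilon)}\lesssim\varepsilon^{1/2}.\tag{23}$$

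### Step 4. Closing the bootstrap

By (7), (17), (23) and interpolation,
$$\|u^G-\theta\|_{L^\infty(G_\varepsilon)}+\|u-\theta\chi\|_4+\sum_v|Pu(v)-\theta(v)|\lesssim\varepsilon^{1/4}.$$
By (16), $c(u)$ therefore solves (13) up to an error $O(\varepsilon^{1/4})$. Both $c(u)$ and $c^0$ are bounded by $L$, so Gronwall's lemma gives $|c(u)-c^0|\lesssim\varepsilon^{1/4}$. Hence $Y\le L-1$ on $[0,T_1]$ for small $\varepsilon$.

By continuity of $Y$, the bounds (17) and (23) hold as long as the solution exists in $[0,T]$. For fixed $\varepsilon$, (17) bounds the $H^1$ norm, so the solution can be continued to $[0,T]$. Part (a) follows from Lemma 2, and the estimate in (b) follows from (7) and (23).

### Optimality

Take Neumann walls, $G=[0,\pi]$ and $Q_v=(-1,1)\times\omega$, so that $\Omega_\varepsilon=(-\varepsilon,\pi+\varepsilon)\times\varepsilon\omega$. Let $n=\lfloor\varepsilon^{-1/2}\rfloor$ and $k=n\pi/(\pi+2\varepsilon)$. Take
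$$\theta_0=n^{-1}\cos ns,\qquad u_0=n^{-1}|\omega|^{-1/2}\cos k(s+\varepsilon).$$
These data are bounded in $H^1$, and $\|u_0-\theta_0\chi\|=O(\varepsilon)$.

Consider the solution $u$ that depends only on $t$ and $s$. Both $u$ and $\theta$ stay bounded in $H^1$ and have $L^2$ norm $O(1/n)$. Their nonlinear terms are therefore $O(n^{-2})=O(\varepsilon)$ in $L^2$. At time $1$ the solutions equal $e^{-ik^2}u_0$ and $e^{-in^2}\theta_0$, up to $O(\varepsilon)$.

Since $n^2-k^2\to4/\pi$, their distance is $\gtrsim\varepsilon^{1/2}$, even on the tube alone. ∎

## 6. Proof of Theorem 2

### The vortex mode

Let $J=-i\partial_\vartheta$ be the angular momentum about the axis. For $m\ge1$, the lowest Neumann eigenvalue of $B_1$ in the sectors $J=\pm m$ is $(j'_{m,1})^2$. We use the classical facts $(j'_{m,1})^2>m(m+2)$ [W, §15.3] and $(j'_{1,1})^2<3.4$.

Let $\tau$ be the bottom of the spectrum of $-\Delta$ on $\Pi$ in the sector $J=1$. Take as test function the disc eigenfunction times $\cos(\pi x_1/10)$ in $Q$, extended by zero. This gives $\tau<3.5$. The essential spectrum in this sector starts at $4(j'_{1,1})^2>12$, so $\tau$ is an isolated eigenvalue. It is simple, being the ground-state energy of a scalar problem on the connected meridian section.

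The eigenfunction $\Phi$ decays exponentially, so $\|\varphi\|_p\lesssim\varepsilon^{1/p-1/2}$ for $1\le p\le6$.

Decompose orthogonally $u=u^{\rm s}+\beta\varphi+r$, where $u^{\rm s}$ is the axisymmetric part of $u$. Put
$$\tilde a(u)=\|\nabla u\|^2-\tau\varepsilon^{-2}\langle Ju,u\rangle=\|\nabla u^{\rm s}\|^2+\tilde a(r).$$
Apply the disc bound on each cross-section, noting that $\tau m\le\frac78m(m+2)$ for $m\ge2$. In the sector $J=1$, use the spectral gap above $\tau$. This gives
$$\tilde a(r)\gtrsim\|\nabla r\|^2,\qquad\|r\|^2+|\langle Jr,r\rangle|\lesssim\varepsilon^2\|\nabla r\|^2.\tag{24}$$

### A uniform bound

Weak solutions conserve $\langle Ju,u\rangle$. To see this, use bounded spectral truncations of $J$, which commute with $A$. One can pass to the limit because $Ju$ and $f(u)$ lie in $L^2$, and $\operatorname{Im}\langle f(u),Ju\rangle$ is a multiple of $\int\partial_\vartheta|u|^4=0$.

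Let $n^2=1+\|u^{\rm s}\|_{H^1}^2+\|\nabla r\|^2$. Conservation of angular momentum and (24) give
$$\big||\beta|^2-|\beta_0|^2\big|\lesssim\varepsilon^2n^2.\tag{25}$$
The function $D(t)=\|u(t)\|_4^4-|\beta_0|^4\|\varphi\|_4^4$ is continuous. Put $w=u^{\rm s}+r$. By symmetry $\langle f(\beta\varphi),u^{\rm s}\rangle=0$, so
$$D=(|\beta|^4-|\beta_0|^4)\|\varphi\|_4^4+4\operatorname{Re}\langle f(\beta\varphi),r\rangle+O\big(\|\varphi w\|^2+\|w\|_4^4\big).$$
The first term is $O(\varepsilon n^2)$ by (25). The second is $O(\|\varphi\|_6^3\|r\|)=O(n)$.

For the last two terms, Lemma 2 gives $\|w\|_\varepsilon\lesssim n$, and mass conservation gives $\|w^G\|_\infty^2\lesssim n$. Then (3) and (5) give $\|\varphi w\|^2\lesssim n+\varepsilon n^2$, and (7) gives $\|w\|_4^4\lesssim n+\varepsilon n^4$. Altogether,
$$|D|\lesssim n+\varepsilon n^4.$$
In particular, $D(0)=O(1)$.

The energy inequality and conservation of angular momentum show that $\tilde a(u)+\frac\lambda2D$ never exceeds its initial value. By (24), $n^2\lesssim1+|D|$. Thus
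$$|D|\lesssim(1+|D|)^{1/2}+\varepsilon(1+|D|)^2.$$
By continuity, $D$ and $n$ stay bounded, uniformly in $t$ and in small $\varepsilon$. This gives global existence.

### The limit

Let $\zeta\in C_c^\infty(\mathbb R)$ be constant near $0$. Such functions are dense in $H^1(\mathbb R)$. Let $\zeta_\varepsilon$ equal $|\omega|^{-1/2}\zeta$ on the tubes and $|\omega|^{-1/2}\zeta(0)$ in the junction. Then $a(u,\zeta_\varepsilon)=\langle(u^G)',\zeta'\rangle$. Expand
$$f(u)=f(w)+f(\beta\varphi)+2|\beta\varphi|^2w+(\beta\varphi)^2\bar w+O(|\varphi||w|^2),$$
and pair with $\zeta_\varepsilon$.

* The terms $f(\beta\varphi)$ and $(\beta\varphi)^2\overline{u^{\rm s}}$ contribute zero, by symmetry.
* The terms of size $|\varphi|^2|r|$ contribute $O(\|\varphi\|_4^2\|r\|)=O(\varepsilon^{1/2})$.
* The remainder contributes $O(\|\varphi\|_{3/2}\|w\|_6^2)=O(\varepsilon^{1/6})$.

For the two remaining terms, use $w^G=u^G$ together with (5), (7) and (25). We obtain, uniformly in $t$,
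$$\langle f(u),\zeta_\varepsilon\rangle=\frac1{|\omega|}\langle f(u^G),\zeta\rangle+\frac{2|\beta_0|^2}{|\omega|}\,u^G(\varepsilon)\overline{\zeta(0)}+o(1).$$

By (5), $|u^G(\varepsilon)-u^G(-\varepsilon)|\lesssim\varepsilon^{1/2}$. So $u^G$, extended linearly across $[-\varepsilon,\varepsilon]$, is bounded in $H^1(\mathbb R)$. The functions $\langle u,\zeta_\varepsilon\rangle=\langle u^G,\zeta\rangle+o(1)$ are uniformly Lipschitz in time.

By the Arzelà–Ascoli theorem, every sequence $\varepsilon\to0$ has a subsequence along which $u^G$ converges locally uniformly in $(t,s)$. The limit $\theta\in L^\infty_tH^1(\mathbb R)$ has datum $\theta_0$ and satisfies
$$i\frac d{dt}\langle\theta,\zeta\rangle=\langle\theta',\zeta'\rangle+\frac\lambda{|\omega|}\langle f(\theta),\zeta\rangle+\frac{2\lambda|\beta_0|^2}{|\omega|}\,\theta(t,0)\overline{\zeta(0)}.$$
This is the weak form of the stated equation. Its solution is unique by Gronwall's lemma, so the whole family converges.

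Finally, by (7), (24) and (25),
$$\|u^G(t)\|^2=\|u_0\|^2-|\beta_0|^2+o(1)\longrightarrow\|\theta_0\|^2=\|\theta(t)\|^2,$$
uniformly in $t$. The convergence is therefore strong in $L^2$, locally uniformly in time. ∎
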